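\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\title{\textbf{Small viscosity limits with Neumann boundary conditions: a proof by weighted energy estimates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give an elementary proof of the theorem of Gu\`es, M\'etivier, Williams and Zumbrun on the small viscosity limit for quasilinear symmetric hyperbolic systems with Neumann boundary conditions and totally incoming characteristics. The original proof uses an Evans function analysis, degenerate Kreiss symmetrizers and two pseudodifferential calculi.

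We replace these by two energy inequalities, one for the solution and one for its normal derivative. Their sum shows that the linearized problem satisfies an estimate without loss in $L^2$ with a weight of size $\eps+e^{-\delta x_d/\eps}$. The nonlinear theorem then follows from the contraction principle. The hypothesis that the characteristics have constant multiplicity is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Neumann conditions arise in viscous flow, for example as the condition on the temperature at an insulated wall, and it is natural to ask what becomes of them as the viscosity tends to zero. For Dirichlet conditions at a noncharacteristic boundary, the small viscosity limit was justified by energy methods in \cite{G2,GG}, and for large layers by symmetrizers of Kreiss type \cite{K} in \cite{MZ}. Mixed conditions were treated in \cite{GMWZ2}, provided there are at least as many Dirichlet conditions as incoming hyperbolic modes.

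The remaining case was taken up by Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ}.\footnote{Section and theorem numbers refer to the arXiv version of July 2012.} Their main theorem concerns the problem
\begin{equation}\label{visc}
\begin{split}
&\cE(u):=\D_tu+\sum_{j=1}^dA_j(u)\D_ju-\eps\Delta u=f\quad\text{in }x_d>0,\\
&\D_du|_{x_d=0}=0,\qquad u=0\text{ in }t<0,
\end{split}
\end{equation}
with symmetric $A_j$ and $A_d>0$. It states that the solution exists for a time independent of $\eps$ and has an expansion to any order in powers of $\eps$. The difficulty is that the Evans function vanishes at zero frequency, so that the linearized $L^2$ estimate loses a factor $\sqrt\eps$. In \cite{GMWZ} that estimate is obtained by separating three frequency regimes, two of which are handled by \cite{MZ}. In the low frequency regime the system is conjugated to block structure, which is where constant multiplicity is used, and degenerate symmetrizers are quantized. Higher derivatives are estimated by repeating the argument for an enlarged system. We know of no other proof.

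This suggests three questions.

(1) Can the theorem be proved by integration by parts?

(2) Is there a norm in which the linearized estimate has no loss?

(3) Can the constant multiplicity hypothesis be removed?

\medskip
We show that the answer to each is yes.

\subsection{Linear systems with constant coefficients}\label{s:const}

Suppose that $\D_tv+\sum A_j\D_jv-\eps\Delta v=F$ with constant symmetric $A_j$, and that $\D_dv=0$ on the boundary. With norms taken in $L^2(\RR^d_+)$,
\[
\frac{d}{dt}|v|^2+2\eps|\nabla v|^2=\int_{x_d=0}A_dv\cdot v+2(F,v).
\]
When $A_d>0$ the boundary term has the wrong sign. The remedy found in \cite[\S1.1]{GMWZ} is to estimate $z=\D_dv$ first. This function solves the same equation with source $\D_dF$ and a homogeneous \emph{Dirichlet} condition. Once $z$ is known, $A_d\D_dv$ can be treated as a source term in the equation for $v$.

\subsection{Variable coefficients and the choice of weight}

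For variable coefficients the equation for $z$ contains the commutator $\sum(\D_dA_j)\D_jv$. The estimate for $v$ controls only $\sqrt\eps\,\nabla v$, so the two estimates no longer close uniformly in $\eps$.

However, the purpose of $z$ is to avoid a boundary term, and for this it suffices to know $z$ in a layer of width $\eps$. We therefore estimate $z$ with the weight
\begin{equation}\label{phi}
\phi(x_d)=e^{-\delta x_d/\eps},\qquad\text{where }A_d\ge2\delta I.
\end{equation}
Every mode moves towards smaller values of $\phi$. This produces a damping term of size $1/\eps$, which absorbs the commutator. We then estimate $v$ with the weight
\begin{equation}\label{psi}
\psi=\phi+\eps(1-\phi).
\end{equation}
The part of $\psi A_d\D_dv\cdot v$ carrying $\phi$ is controlled by the estimate for $z$. The part carrying $\eps(1-\phi)$ is integrated by parts, and leaves no boundary term because $\phi(0)=1$. The result, Theorem \ref{main}, is an estimate without loss in $L^2(\psi\,dx)$. The factor $\sqrt\eps$ of \cite{GMWZ} appears when the weight is removed, since $\eps\le\psi\le1$.

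\subsection{Assumptions and main result}

We write $x=(t,x'',x_d)$ with $t=x_0$, and set
\[
\nabla=(\D_1,\dots,\D_d),\qquad \D=(\D_0,\dots,\D_{d-1}),
\]
\[
\Omega=\{t<T,\ x_d>0\},\qquad b\Omega=\{t<T,\ x_d=0\}.
\]
Sobolev indices are integers. Solutions of viscous problems are sought in
\[
W=\{v:\ v,\D_tv,\nabla v,\nabla^2v\in L^2(\Omega),\ \ \D_dv|_{x_d=0}=0,\ \ v=0\text{ in }t<0\}.
\]

\begin{ass}\label{ass}
I.) The real $N\times N$ matrices $A_j(u)$ are symmetric and $C^\infty$ in $u\in\RR^N$, and $A_d(u)>0$.

II.) The source $f\in H^s(\RR^{d+1}_+)$ vanishes in $t<0$, and $u_0\in H^{s-1}(\Omega)$ solves the residual hyperbolic problem
\begin{equation}\label{res}
\D_tu_0+\sum_{j=1}^dA_j(u_0)\D_ju_0=f,\qquad \D_du_0|_{x_d=0}=0,\qquad u_0=0\text{ in }t<0.
\end{equation}
\end{ass}

Such a $u_0$ exists when $T>0$ is small, as recalled in Section \ref{s:approx}. The results hold for every finite $T$ for which it exists. In the same section we construct the approximate solution
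\begin{equation}\label{ua}
u^a_\eps=u_0+\eps u_1+\dots+\eps^Mu_M .
\end{equation}

\begin{thm}\label{thm}
Let $L\ge1$ and $M\ge2L+2d+6$ be integers, and let Assumption \ref{ass} hold with $s\ge3M$. There is an $\eps_0>0$ such that for $0<\eps\le\eps_0$ the problem \eqref{visc} has a unique solution $u_\eps\in W\cap L^\infty(\Omega)$. It has the form $u_\eps=u^a_\eps+\eps^Lv_\eps$, where
\begin{equation}\label{bound}
|\D^\alpha(v_\eps,\eps\D_dv_\eps)|_{L^\infty(\Omega)}\le1\qquad\text{for }|\alpha|\le L.
\end{equation}
\end{thm}

This is \cite[Theorem 1.7]{GMWZ}, with an explicit $M(L)$ and without the constant multiplicity hypothesis. The condition on $s$ is weaker than the one imposed there. The theorem is deduced from the more precise Theorem \ref{precise}. Since the $u_j$ are bounded, it gives \cite[Corollary 1.8]{GMWZ} at once.

\begin{cor}[Small viscosity limit]
Under the hypotheses of Theorem \ref{thm},
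\[
|u_\eps-u^a_\eps|_{L^\infty(\Omega)}\le\eps^L,\qquad |u_\eps-u_0|_{L^\infty(\Omega)}\le C\eps.
\]
\end{cor}

\subsection{Discussion and open problems}

The construction of $u^a_\eps$ and the idea of using the Dirichlet problem for $\D_dv$ both come from \cite{GMWZ}. Weights that decrease along characteristics are a classical source of damping in the stability theory of viscous waves; see Sattinger \cite{Sa} and Goodman \cite{Go}. It is also standard to justify a boundary layer expansion by taking it to high order \cite{G2,GG}, and the resulting smallness was used to offset losses in $\eps$ in \cite{GMWZ1,GMWZ}. Our contribution is the combination of the weights \eqref{phi} and \eqref{psi}, which closes the variable coefficient estimate. No result of \cite{GMWZ} is assumed. The classical facts that we use are stated in Appendix \ref{s:app}, and none of them involves the limit $\eps\to0$.

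The proof uses the symmetry of the $A_j$, which is part of \cite[Assumption 1.5]{GMWZ}, and the positivity of $A_d$. An outgoing mode would be amplified by the weight $\phi$. The quasilinear problems left open in \cite{GMWZ}, with outgoing modes or with mixed boundary conditions, are not treated here.

\section{The quasilinear totally incoming case}

\begin{notation}
1. All sources, boundary data and unknowns vanish in $t<0$. Constants $C$ are independent of $\eps\in(0,1]$.

2. Set $\cN(u)=\sum_{j=1}^dA_j(u)\D_ju$. Its linearization is
\[
\cN'(u)h=\sum_{j=1}^dA_j(u)\D_jh+B(u)h,\qquad B(u)h:=\sum_{j=1}^d\big(A_j'(u)h\big)\D_ju .
\]

3. The spaces $X^m$ and $Y^m$ are defined by the norms
\[
\|h\|_{X^m}^2=\sum_{|\alpha|\le m}|\D^\alpha h|_{L^2(\Omega)}^2,\qquad \|h\|_{Y^m}=\|h\|_{X^m}+\|\nabla h\|_{X^m}.
\]
Thus $X^m\subset L^2(\RR_+;H^m(b\Omega))$, and integration in $x_d$ gives
\begin{equation}\label{trace}
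\sup_{x_d\ge0}|h(\cdot,x_d)|^2_{H^m(b\Omega)}\le2\|h\|_{X^m}\|\D_dh\|_{X^m}.
\end{equation}
\end{notation}

\subsection{The approximate solution}\label{s:approx}

We follow \cite[\S2.1]{GMWZ}. To obtain $u_0$ for small $T$, use Proposition \ref{hyp}(c) twice. First solve $\D_tg+\sum_{j<d}A_j(g)\D_jg=f|_{x_d=0}$ in $H^{s-1}(b\Omega)$. Then solve $\D_tu_0+\cN(u_0)=f$ with $u_0|_{x_d=0}=g$. On the boundary, the difference of the two equations is $A_d(u_0)\D_du_0=0$. This gives \eqref{res}.

The same device solves the linearized problem on all of $\Omega$. Put $P=\D_t+\cN'(u_0)$ and $B_0=B(u_0)\in H^{s-2}(\Omega)$.

\begin{lem}\label{neu}
Let $\frac{d+1}2+2<r\le s-4$. If $F\in H^r(\Omega)$ and $F|_{x_d=0}\in H^r(b\Omega)$, there is an $h\in H^r(\Omega)$ with
\[
Ph=F,\qquad \D_dh|_{x_d=0}=0,\qquad (\Delta h)|_{x_d=0}\in H^{r-2}(b\Omega).
\]
\end{lem}

\begin{proof}
By Proposition \ref{hyp}(a) there is a $g\in H^r(b\Omega)$ with
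\[
\D_tg+\sum_{j<d}A_j(u_0)\D_jg+B_0g=F\quad\text{on }b\Omega.
\]
By Proposition \ref{hyp}(b) there is an $h\in H^r(\Omega)$ with $Ph=F$ and trace $g$. As above, $\D_dh=0$ on $b\Omega$. Since $\D_du_0$ also vanishes there, applying $\D_d$ to $Ph=F$ gives
\[
A_d(u_0)\D_d^2h=\D_dF-(\D_dB_0)g\quad\text{on }b\Omega .
\]
The right side is in $H^{r-2}(b\Omega)$, and so are the second derivatives of $g$.
\end{proof}

\begin{prop}[Approximate solution]\label{approx}
Let $k,M\ge1$, and let Assumption \ref{ass} hold with $s\ge2M+k+d+4$. There are $u_1,\dots,u_M\in W\cap H^{k+d+2}(\Omega)$ such that $u^a=u^a_\eps$, given by \eqref{ua}, satisfies
\begin{equation}\label{rem}
\cE(u^a)=f+\eps^{M+1}R_\eps,\qquad \|R_\eps\|_{X^k}\le C.
\end{equation}
Moreover, $u^a$ is bounded in $Y^k$ and in $W^{k+1,\infty}(\Omega)$ uniformly in $\eps$.
\end{prop}

\begin{proof}
For $1\le j\le M$, the coefficient of $\eps^j$ in the Taylor expansion of $\cN(u^a)$ is $\cN'(u_0)u_j+G_j$. Here $G_1=0$, and $G_j$ is a polynomial without constant term in the $u_i$ and $\nabla u_i$ with $i<j$, whose coefficients are smooth functions of $u_0$. We solve successively
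\[
Pu_j=F_j:=\Delta u_{j-1}-G_j,\qquad \D_du_j|_{x_d=0}=0 .
\]
Let $r_j=s-2-2j$. Both $F_1=\Delta u_0$ and its trace are in $H^{r_1}$. If $F_j$ and its trace are in $H^{r_j}$, Lemma \ref{neu} gives $u_j\in H^{r_j}(\Omega)$, with $\Delta u_j$ and its trace in $H^{r_j-2}$. Also $G_{j+1}\in H^{r_j-1}(\Omega)$. So $F_{j+1}$ and its trace are in $H^{r_{j+1}}$, and the induction continues up to $j=M$, where $r_M\ge k+d+2$.

By Taylor's formula, \eqref{rem} holds with $R_\eps$ bounded in $H^{r_M-2}(\Omega)$, hence in $X^k$. The last assertion follows from Sobolev's inequality.
\end{proof}

\subsection{The error equation}

The function $u=u^a+w$ solves \eqref{visc} if and only if $w$ satisfies the homogeneous boundary and initial conditions and
\begin{equation}\label{error}
\cL w=-\eps^{M+1}R_\eps-Q(w),
\end{equation}
where $Q(w)=\cN(u^a+w)-\cN(u^a)-\cN'(u^a)w$ and
\[
\cL=\D_t+\sum_{j=1}^dA_j\D_j+B-\eps\Delta,\qquad A_j=A_j(u^a),\quad B=B(u^a).
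\]
By Proposition \ref{approx} there are constants $K$ and $\delta>0$, independent of $\eps$, such that
\begin{equation}\label{coef}
A_j=A_j^t,\qquad A_d\ge2\delta I,\qquad |A_j|_{W^{k,\infty}(\Omega)}+|B|_{W^{k,\infty}(\Omega)}\le K .
\end{equation}
The next two sections use nothing else about the coefficients.

\subsection{The weighted $L^2$ estimate}

At a fixed time, $(\cdot,\cdot)$ denotes the inner product of $L^2(\RR^d_+)$. For a weight $\omega=\omega(x_d)$ we write $(g,h)_\omega=(\omega g,h)$ and $|h|_\omega^2=(h,h)_\omega$. The weights $\phi,\psi$ of \eqref{phi} and \eqref{psi} satisfy
\[
\phi\le\psi,\qquad \eps\le\psi\le1,\qquad \eps\phi'=-\delta\phi,\qquad \eps\psi'=-(1-\eps)\delta\phi .
\]

\begin{thm}[Main $L^2$ estimate]\label{main}
Assume \eqref{coef} with $k=1$. There are $C,\eps_1>0$ such that for $0<\eps\le\eps_1$ and all $v\in W$,
\begin{equation}\label{weighted}
\int_0^T\big(|v|_\psi^2+\eps|\nabla v|_\psi^2\big)\,dt\le C\int_0^T|\cL v|_\psi^2\,dt .
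\end{equation}
In particular,
\begin{equation}\label{unweighted}
\|v\|_{X^0}+\sqrt\eps\,\|\nabla v\|_{X^0}\le C\eps^{-1/2}\|\cL v\|_{X^0}.
\end{equation}
\end{thm}

\begin{proof}
\textbf{1. Preliminaries.} We may assume that $v\in W\cap H^\infty(\Omega)$. Indeed, such functions are dense in $W$: extend $v$ evenly in $x_d$, and convolve with a mollifier that is even in $x_d$ and supported in $t>0$.

Put $\cL_0=\cL-B$ and $G=\cL_0v$. Let $\omega$ be $\phi$ or $\psi$, and let $h\in H^\infty(\Omega)$ satisfy $h\cdot\D_dh=0$ on $b\Omega$. In $2(\cL_0h,h)_\omega$ we integrate by parts in the Laplacian and in the terms $A_j\D_j$ with $j<d$, but not in $A_d\D_d$. There are no boundary terms, and by symmetry of the $A_j$,
\begin{equation}\label{energy}
\frac d{dt}|h|_\omega^2+2\eps|\nabla h|_\omega^2+2\big((\omega A_d+\eps\omega')\D_dh,h\big)\le2(\cL_0h,h)_\omega+C|h|_\omega^2 .
\end{equation}

\textbf{2. The normal derivative.} Take $h=z:=\D_dv$ and $\omega=\phi$ in \eqref{energy}. Since $z=0$ on $b\Omega$ and $A_d-\delta\ge\delta$, the third term is
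\[
2\big(\phi(A_d-\delta)\D_dz,z\big)=-\big(\D_d[\phi(A_d-\delta)]\,z,z\big)\ge\Big(\frac{\delta^2}\eps-C\Big)|z|_\phi^2 .
\]
We have $\cL_0z=\D_dG-\sum_{j=1}^d(\D_dA_j)\D_jv$. Moving $\D_d$ from $G$ onto $\phi z$, again with no boundary term, gives
\[
(\cL_0z,z)_\phi\le|G|_\phi\Big(|\D_dz|_\phi+\frac\delta\eps|z|_\phi\Big)+C|\nabla v|_\phi|z|_\phi .
\]
Multiply \eqref{energy} by $\eps$ and use $|z|_\phi\le|\nabla v|_\phi$ to obtain
\[
\eps\frac d{dt}|z|_\phi^2+2\eps^2|\nabla z|_\phi^2+\delta^2|z|_\phi^2
\le2|G|_\phi\big(\eps|\D_dz|_\phi+\delta|z|_\phi\big)+C\eps|\nabla v|_\phi|z|_\phi .
\]
By Young's inequality,
\begin{equation}\label{zest}
\eps\frac d{dt}|z|_\phi^2+\frac{\delta^2}2|z|_\phi^2\le C\big(|G|_\phi^2+\eps^2|\nabla v|_\phi^2\big).
\end{equation}

\textbf{3. The solution.} Take $h=v$ and $\omega=\psi$ in \eqref{energy}, and split
\[
\psi A_d+\eps\psi'=\phi\big(A_d-(1-\eps)\delta\big)+\eps(1-\phi)A_d .
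\]
The contribution of the first part to \eqref{energy} is at most $C|z|_\phi|v|_\phi$ in absolute value. The second part vanishes on $b\Omega$, so its contribution is
\[
2\big(\eps(1-\phi)A_d\D_dv,v\big)=-\big([\delta\phi A_d+\eps(1-\phi)\D_dA_d]\,v,v\big),
\]
which is at most $C|v|_\psi^2$ in absolute value. Hence
\begin{equation}\label{vest}
\frac d{dt}|v|_\psi^2+2\eps|\nabla v|_\psi^2\le\frac{\delta^2}2|z|_\phi^2+C\big(|v|_\psi^2+|G|_\psi^2\big).
\end{equation}

\textbf{4. Conclusion.} Add \eqref{zest} and \eqref{vest}. Since $\phi\le\psi$, the term $C\eps^2|\nabla v|_\phi^2$ is absorbed when $C\eps\le1$. As $G=\cL v-Bv$, we get
\[
\frac d{dt}\big(|v|_\psi^2+\eps|z|_\phi^2\big)+\eps|\nabla v|_\psi^2\le C\big(|v|_\psi^2+|\cL v|_\psi^2\big).
\]
Gronwall's lemma gives \eqref{weighted}, and \eqref{unweighted} follows from $\eps\le\psi\le1$.
\end{proof}

\begin{rem}
The loss in \eqref{unweighted} is the one found in \cite[Theorem 2.6]{GMWZ}, and it cannot be avoided. Take $d=N=1$, $\cL=\D_t+\D_x-\eps\D_x^2$ and a nonzero $\chi\in C_c^\infty(0,T)$. Then
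\[
v=\chi(t-x)-\eps\chi'(t)e^{-x/\eps}
\]
belongs to $W$ and has $L^2$ norm of order one. On the other hand, $\cL v=2\chi'(t)e^{-x/\eps}+O_{L^2}(\eps)$ has norm of order $\sqrt\eps$.
\end{rem}

\subsection{Tangential derivative estimates}

Any fixed negative power of $\eps$ can be offset by taking $M$ large. We can therefore treat all commutators as source terms.

\begin{prop}\label{higher}
Assume \eqref{coef}, and let $0<\eps\le\eps_1$. For each $F\in X^k$ there is a unique $v=\cL^{-1}F\in W$ with $\cL v=F$, and
\begin{equation}\label{high}
\|v\|_{Y^m}\le C\eps^{-m-1}\|F\|_{X^m},\qquad 0\le m\le k.
\end{equation}
\end{prop}

\begin{proof}
Existence and uniqueness are given by Proposition \ref{par}. We show by induction on $m$ that $\D^\alpha v\in W$ for $|\alpha|\le m$ and that \eqref{high} holds. For $m=0$ this follows from \eqref{unweighted}.

Let $1\le m\le k$. For $|\beta|=m-1$, the induction hypothesis gives $\D^\beta v\in W$ and $\cL\D^\beta v\in X^1$. By Proposition \ref{par}, the backward tangential difference quotients of $\D^\beta v$ are bounded in $W$ for fixed $\eps$. So $\D^\alpha v\in W$ for $|\alpha|=m$, and
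\[
\cL\D^\alpha v=\D^\alpha F-\sum_{j=1}^d[\D^\alpha,A_j]\D_jv-[\D^\alpha,B]v .
\]
The commutators contain at most $m-1$ tangential derivatives of $v$ and $\nabla v$. Thus \eqref{unweighted} gives
\[
\|\D^\alpha v\|_{Y^0}\le C\eps^{-1}\big(\|F\|_{X^m}+\|v\|_{Y^{m-1}}\big)\le C\eps^{-m-1}\|F\|_{X^m}.\qedhere
\]
\end{proof}

\subsection{Nonlinear stability}

\begin{thm}\label{precise}
Let Assumption \ref{ass} hold, and suppose that
\[
k>\tfrac d2+1,\qquad M\ge2k+2,\qquad s\ge2M+k+d+4 .
\]
For $\eps$ small, \eqref{visc} has a unique solution $u_\eps\in W\cap L^\infty(\Omega)$, and $w=u_\eps-u^a_\eps$ satisfies
\begin{align}
&\|w\|_{Y^k}\le C\eps^{M-k},\label{wY}\\
&|\D^\alpha(w,\eps\D_dw)|_{L^\infty(\Omega)}\le C\eps^{M-k}\qquad\text{for }|\alpha|<k-1-\tfrac d2 .\label{winf}
\end{align}
\end{thm}

\begin{proof}
\textbf{1. The nonlinear term.} Apply Proposition \ref{moser} on each slice $x_d=\text{constant}$ and use \eqref{trace}. For smooth $\Phi$ and for $u$ in a bounded subset of $Y^k$, this gives
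\[
\|hg\|_{X^k}\le C\|h\|_{Y^k}\|g\|_{X^k},\qquad \|\Phi(u)g\|_{X^k}\le C\|g\|_{X^k}.
\]
Each term of
\[
\cN''(u)(h_1,h_2)=\sum_{j=1}^d\Big(A_j''(u)(h_1,h_2)\D_ju+(A_j'(u)h_1)\D_jh_2+(A_j'(u)h_2)\D_jh_1\Big)
\]
has exactly one differentiated factor, which we measure in $X^k$. Hence $\|\cN''(u)(h_1,h_2)\|_{X^k}\le C\|h_1\|_{Y^k}\|h_2\|_{Y^k}$. By Taylor's formula,
\begin{equation}\label{Q}
\|Q(w_1)-Q(w_2)\|_{X^k}\le C\rho\,\|w_1-w_2\|_{Y^k}\qquad\text{if }\|w_1\|_{Y^k},\|w_2\|_{Y^k}\le\rho\le1 .
\end{equation}

\textbf{2. Contraction.} Let $\cT(w)=-\cL^{-1}\big(\eps^{M+1}R_\eps+Q(w)\big)$. Since $Q(0)=0$, \eqref{rem} and \eqref{high} give $\|\cT(0)\|_{Y^k}\le C_1\eps^{M-k}$. Consider the closed ball in $Y^k$ with center $0$ and radius $\rho=2C_1\eps^{M-k}$. By \eqref{high} and \eqref{Q}, the Lipschitz constant of $\cT$ on this ball is at most
\[
C\eps^{-k-1}\rho=2CC_1\eps^{M-2k-1}.
\]
This is at most $\frac12$ for small $\eps$. So $\cT$ maps the ball into itself and has a fixed point $w$. It belongs to $W$, solves \eqref{error} and satisfies \eqref{wY}.

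\textbf{3. $L^\infty$ estimates.} Equation \eqref{error} reads
\[
\eps\D_d^2w=\D_tw-\eps\sum_{j=1}^{d-1}\D_j^2w+\cN'(u^a)w+Q(w)+\eps^{M+1}R_\eps ,
\]
so that $\|\eps\D_d^2w\|_{X^{k-1}}\le C\eps^{M-k}$. By \eqref{trace} and \eqref{wY},
\[
\sup_{x_d\ge0}\Big(|w(\cdot,x_d)|_{H^k(b\Omega)}+|\eps\D_dw(\cdot,x_d)|_{H^{k-1}(b\Omega)}\Big)\le C\eps^{M-k}.
\]
Sobolev's inequality on the $d$-dimensional set $b\Omega$ gives \eqref{winf}. It also shows that $u_\eps=u^a+w$ and $\nabla u_\eps$ are bounded.

\textbf{4. Uniqueness.} If $\tilde u\in W\cap L^\infty$ is another solution, then $h=\tilde u-u_\eps$ satisfies
\[
\D_th-\eps\Delta h+\sum_jA_j(\tilde u)\D_jh+\sum_j\big(A_j(\tilde u)-A_j(u_\eps)\big)\D_ju_\eps=0 .
\]
The last sum is a bounded matrix times $h$, so $h=0$ by Proposition \ref{par}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $k=L+2+\lfloor d/2\rfloor$. Then $2k+2\le M$ and $k+d+4\le M$, so Theorem \ref{precise} applies when $s\ge3M$. We have $L<k-1-\frac d2$ and $M-k\ge k+2>L$. Hence \eqref{winf} gives \eqref{bound} for $v_\eps=\eps^{-L}w$ once $\eps$ is small.
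\end{proof}

\begin{rem}
The Sobolev bound in \cite[Theorem 2.18]{GMWZ} is also recovered on $\Omega$. The conditions on $k,L,M,s$ in that theorem allow us to apply Theorem \ref{precise} with $k+1$ in place of $k$. For $U=(v_\eps,\eps\D_dv_\eps)$ this gives $\|U\|_{X^{k+1}}\le C\eps^{M-L-k-1}$. The bound stated there, for $U$ and $\eps\D U$ with $k$ tangential derivatives, is of order $\eps^{M-L-2k-1/2}$.
\end{rem}

\appendix

\section{Appendix: Classical results used in the proof}\label{s:app}

As before, sources, boundary data and unknowns vanish in $t<0$, so all compatibility conditions hold.

The first statement is the Sobolev theory of symmetric hyperbolic systems. For the Cauchy problem see \cite{Ka} or \cite[Chapters 2 and 10]{BS}. For the boundary problem see \cite{RM,Sc,G1} and \cite[Chapters 9 and 11]{BS}. Since $A_d>0$, the boundary is noncharacteristic and the full Dirichlet condition is maximal and strictly dissipative.

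\begin{prop}\label{hyp}
Let the $A_j$ satisfy Assumption \ref{ass}.I, and let $r>\frac{d+1}2+1$.

(a) If $a,B,F\in H^r(b\Omega)$, then $\D_tg+\sum_{j=1}^{d-1}A_j(a)\D_jg+Bg=F$ has a unique solution $g\in H^r(b\Omega)$.

(b) If $a,B,F\in H^r(\Omega)$ and $g\in H^r(b\Omega)$, then
\[
\D_th+\sum_{j=1}^dA_j(a)\D_jh+Bh=F,\qquad h|_{x_d=0}=g
\]
has a unique solution $h\in H^r(\Omega)$.

(c) After $T>0$ is decreased, the same conclusions hold for the quasilinear problems in which $B=0$ and $a$ is the unknown itself.
\end{prop}

The second is the $L^2$ theory of the heat equation with lower order terms, at fixed viscosity.

\begin{prop}\label{par}
Fix $\eps>0$ and matrices $A_j,B\in L^\infty(\Omega)$. Then $\D_t+\sum A_j\D_j+B-\eps\Delta$ is an isomorphism from $W$ onto $X^0$.
\end{prop}

\begin{proof}
For $\D_t-\eps\Delta$, reflect evenly in $x_d$ and take the Fourier--Laplace transform. The inverse is multiplication by $(\gamma+i\tau+\eps|\xi|^2)^{-1}$. It maps $X^0$ onto $W$, and for $\gamma\ge1$ the solution $v$ with source $F$ satisfies
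\[
|e^{-\gamma t}(v,\nabla v)|_{L^2(\Omega)}\le C_\eps\gamma^{-1/2}|e^{-\gamma t}F|_{L^2(\Omega)}.
\]
For large $\gamma$, the lower order terms are therefore handled by a Neumann series.
\end{proof}

The third collects the Sobolev and Moser inequalities; see \cite[Appendix C]{BS}.

\begin{prop}\label{moser}
Let $D$ be $\Omega$ or $b\Omega$, and let $r>\frac12\dim D$. Then $H^r(D)$ is a Banach algebra and embeds in $L^\infty(D)$. For smooth $\Phi$, the map $u\mapsto\Phi(u)-\Phi(0)$ takes bounded subsets of $H^r(D)$ to bounded subsets of $H^r(D)$.
\end{prop}

\end{document}
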